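\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\m}{\mathbf{m}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\partial}

\numberwithin{equation}{section}

\begin{document}

\title{An elementary classification of the free multiplicities on $X_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short, self-contained proof of the theorem of DiPasquale and Wakefield which classifies the free multiplicities on the moduli of the $X_3$ arrangement. The proof uses only divisibility of polynomials and one $3\times 3$ matrix of constants. It also produces a basis for every free multiplicity and settles the classification in positive characteristic.
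\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic zero, put $S=\kk[x,y,z]$, and choose $\alpha\in\kk$ with $\alpha\neq 0,1$. We write $X_3$ for the arrangement of the six planes $H_1,\ldots,H_6$ in $\kk^3$ defined, in this order, by
\[
x,\qquad y,\qquad z,\qquad x-\alpha y,\qquad x+z,\qquad y+z.
\]
As $\alpha$ varies, these are the realizations of the rank three whirl. A multiplicity $\m=[m_1,\ldots,m_6]$ attaches a positive integer $m_i$ to each $H_i$.

Complete lists of free multiplicities are rare. They are known, for instance, for generic arrangements~\cite{Y10}, the deleted $A_3$ arrangement~\cite{A07}, and the $A_3$ arrangement~\cite{DFMS}. For $X_3$ the earlier work is as follows.

\begin{enumerate}
\item In \cite{DW} DiPasquale and Wakefield prove that $\m$ is free exactly when $\m=[n,n,n,1,1,1]$ and $\alpha^{n-1}\neq 1$. They use localization and $\mathrm{Ext}$ to reduce freeness to the vanishing of a homology module. They then present this module by Hilbert--Burch matrices and analyze the minors of the presentation.

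\item In \cite{D18} DiPasquale extends the homological criterion to all multiarrangements. He applies it to the $TF_2$ arrangements, a class which contains $X_3$.

\item In \cite{MRW} M\"ucksch, R\"ohrle, and Wiesner revisit the case $\alpha=-1$ by constructing extensions of the multiarrangement.
\end{enumerate}

Whether the whole classification can be obtained without homological methods was left open in \cite[Remark~4.5]{DW}. Our purpose is to obtain it directly from the definition of freeness. The planes $H_4$, $H_5$, $H_6$ meet pairwise in double points. If $\m$ is free, a derivation which fails to be logarithmic only along two of these planes is a sum of two derivations, each failing along at most one. We apply this to whichever of $x^{m_1}\dd_x$, $y^{m_2}\dd_y$, $z^{m_3}\dd_z$ has least degree. In that degree a summand is determined by three constants, and the relations among these constants give all the necessary conditions at once. The converse is a linear change of variables. No result on arrangements is assumed, not even Saito's criterion.

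The splitting step has precedents for arrangements without multiplicities. In that setting it can be read off from the proof of a deletion theorem of Abe and Faenzi~\cite[Theorem~2.18]{AF}, which rests on the theory of plus-one generated arrangements. Chu~\cite{Chu} also studies the removal of two hyperplanes from a free arrangement. Liang and Wang~\cite[proof of Theorem~1.3(1)]{LW} obtain a similar decomposition for two flats covering a free arrangement, using a regular sequence argument related to ours. We need a version with multiplicities, and we prove it from scratch.

Section~\ref{sec:setup} fixes notation and coordinates. Section~\ref{sec:split} contains the splitting step, and Section~\ref{sec:free} completes the classification. In Section~\ref{sec:more}, which is not needed for the main theorem, we run the same argument over any field and in any rank.

\section{Set up}\label{sec:setup}

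We begin with the definitions, and then choose coordinates in which $X_3$ has a cyclic description.

\subsection{Derivations on multiarrangements}

In this subsection and in Proposition~\ref{prop:split}, $S=\kk[x_1,\ldots,x_r]$ may have any number of variables and $\kk$ may be any field. A derivation is an expression $\theta=\sum_i f_i\dd_i$, where $f_i\in S$ and $\dd_i=\partial/\partial x_i$. It is homogeneous of degree $d$ if all the $f_i$ are. Let $\A$ be a finite set of linear hyperplanes $H=\ker\lambda_H$ in $\kk^r$, and let $\m:\A\to\mathbb{Z}_{>0}$ be a multiplicity.

\begin{defn}
A derivation $\theta$ is \emph{logarithmic along} $H\in\A$ if $\lambda_H^{\m(H)}$ divides $\theta(\lambda_H)$. For $\B\subseteq\A$, the derivations which are logarithmic along every member of $\B$ form an $S$-module $D(\B,\m)$. We call $(\A,\m)$ \emph{free} if $D(\A,\m)$ is a free $S$-module. The degrees of a homogeneous basis are then its \emph{exponents}.
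\end{defn}

If $\theta$ is logarithmic along $H$, then so is each homogeneous component of $\theta$. We often name a hyperplane by its linear form.

\subsection{Moduli of $X_3$}\label{ss:moduli}

Put $(x_1,x_2,x_3)=(x,y,-z)$ and $(a_1,a_2,a_3)=(\alpha,1,1)$, and read subscripts modulo $3$. Then $X_3$ consists of the planes
\[
x_i\ \text{ with multiplicity } m_i,\qquad \ell_i=x_i-a_ix_{i+1}\ \text{ with multiplicity } k_i\qquad(i=1,2,3),
\]
where $(k_1,k_2,k_3)=(m_4,m_6,m_5)$. The proof of the main theorem uses only that
\[
a_1a_2a_3=\alpha\neq 0,1,
\]
so we may shift the subscripts cyclically. We record three observations.

First, the line $\ell_1=\ell_3=0$ is spanned by $(a_1,1,a_1a_3)$. At this vector no $x_i$ vanishes, and $\ell_2$ takes the value $1-\alpha\neq0$. Thus
\begin{equation}\label{eq:double}
\text{no third plane of $X_3$ contains the line $\ell_1=\ell_3=0$.}
\end{equation}

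Second, let $n\geq 1$ and $\theta=\sum_i f_ix_i^n\dd_i$ with $f_i\in S$. Since $x_i\equiv a_ix_{i+1}$ modulo $\ell_i$, we have
\begin{equation}\label{eq:cong}
\theta(\ell_i)=f_ix_i^n-a_if_{i+1}x_{i+1}^n\equiv a_ix_{i+1}^n\,(a_i^{n-1}f_i-f_{i+1})\pmod{\ell_i}.
\end{equation}
Therefore
\begin{equation}\label{eq:test}
\ell_i\mid\theta(\ell_i)\quad\Longleftrightarrow\quad \ell_i\mid a_i^{n-1}f_i-f_{i+1}.
\end{equation}

Third, a linear combination of $x_i^n$ and $x_{i+1}^n$ which is divisible by $\ell_i$ is a scalar multiple of $x_i^n-a_i^nx_{i+1}^n$. This binomial is squarefree in characteristic zero, so
\begin{equation}\label{eq:square}
\text{$\ell_i^2$ divides no nonzero $\kk$-linear combination of $x_i^n$ and $x_{i+1}^n$.}
\end{equation}

\section{An elementary consequence of freeness}\label{sec:split}

The hypothesis of freeness enters our argument only through the following proposition.

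\begin{prop}\label{prop:split}
Let $(\A,\m)$ be free, and let $H,H'\in\A$ be distinct hyperplanes such that no third member of $\A$ contains $H\cap H'$. Then
\[
D(\A\setminus\{H,H'\},\m)=D(\A\setminus\{H\},\m)+D(\A\setminus\{H'\},\m).
\]
\end{prop}

\begin{proof}
The inclusion $\supseteq$ is clear. For the other one, put
\[
D=D(\A,\m),\qquad u=\lambda_H^{\m(H)},\qquad v=\lambda_{H'}^{\m(H')},\qquad P=\prod_{K\in\A\setminus\{H,H'\}}\lambda_K^{\m(K)}.
\]
For each $K$ in the product, the forms $\lambda_H,\lambda_{H'},\lambda_K$ are linearly independent, so they are part of a coordinate system. In these coordinates $u$ and $v$ do not involve the variable $\lambda_K$, so $\lambda_K$ is a nonzerodivisor on $S/(u,v)$. As $D$ is free, $D/(u,v)D$ is a direct sum of copies of $S/(u,v)$. Hence $P$ is a nonzerodivisor on $D/(u,v)D$.

Let $\eta\in D(\A\setminus\{H,H'\},\m)$. Using coordinates which include $\lambda_H$ and $\lambda_{H'}$, write $\eta=\eta_1+\eta_2$, where $\eta_1$ and $\eta_2$ are derivations with $\eta_1(\lambda_{H'})=0$ and $\eta_2(\lambda_H)=0$. By definition $uv\eta$, $Pu\eta_1$, and $Pv\eta_2$ all lie in $D$. Moreover
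\[
P\cdot uv\eta=v\cdot Pu\eta_1+u\cdot Pv\eta_2\in(u,v)D.
\]
We may cancel $P$ by the first paragraph, and so
\[
uv\eta=v\zeta+u\zeta'\qquad\text{for some }\zeta,\zeta'\in D.
\]
Since $u$ and $v$ are coprime, $u$ divides the coefficients of $\zeta$ and $v$ divides those of $\zeta'$. Thus $\eta=\zeta/u+\zeta'/v$ is a sum of two derivations. Since $u$ is coprime to $\lambda_K$ for all $K\neq H$, we have $\zeta/u\in D(\A\setminus\{H\},\m)$. Likewise $\zeta'/v\in D(\A\setminus\{H'\},\m)$.
\end{proof}

\begin{exm}
Take $\m=[1,1,1,1,1,1]$ on $X_3$. By \eqref{eq:test}, a derivation of degree one which is logarithmic along all three $x_i$ and along two of the $\ell_i$ is a multiple of the Euler derivation. The derivation $x_1\dd_1$ is logarithmic along every plane except $\ell_1$ and $\ell_3$, and it is not a sum of such multiples. So $\m$ is not free. The next section makes the same computation for an arbitrary $\m$.
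\end{exm}

\section{Free multiplicities}\label{sec:free}

We can now prove the classification, which is \cite[Theorem~4.2]{DW}.

\begin{thm}[DiPasquale--Wakefield]\label{thm:main}
Let $\kk$ have characteristic zero and let $\alpha\neq0,1$. Then $(X_3,\m)$ is free if and only if $\m=[n,n,n,1,1,1]$ for a positive integer $n$ with $\alpha^{n-1}\neq1$. The condition on $n$ means that
\begin{itemize}
\item $n>1$, if $\alpha$ is not a root of unity;
\item $n\not\equiv1\pmod d$, if $\alpha$ is a root of unity of order $d$ (so $n$ is even if $\alpha=-1$).
\end{itemize}
In the free case the exponents are $(n+1,n+1,n+1)$.
\end{thm}

\begin{proof}
Suppose that $(X_3,\m)$ is free. Let $n=\min\{m_1,m_2,m_3\}$, and shift the subscripts so that $m_1=n$. The derivation $x_1^n\dd_1$ is logarithmic along $x_1,x_2,x_3$, and $\ell_2$. By \eqref{eq:double} and Proposition~\ref{prop:split},
\[
x_1^n\dd_1=\theta+\theta',
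\]
where $\theta$ is logarithmic along every plane other than $\ell_1$, and $\theta'$ along every plane other than $\ell_3$. Passing to homogeneous components, we may assume that both have degree $n$. Since $x_i^{m_i}$ divides $\theta(x_i)$ and $m_i\geq n$, we have
\[
\theta=c_1x_1^n\dd_1+c_2x_2^n\dd_2+c_3x_3^n\dd_3,\qquad c_i\in\kk,\qquad c_i=0\text{ if }m_i>n.
\]
Now $\ell_2\mid\theta(\ell_2)$ and $\ell_3\mid\theta(\ell_3)$. On the other hand $\ell_1\nmid\theta(\ell_1)$, because $\theta(\ell_1)=x_1^n-\theta'(\ell_1)$ and $\ell_1\mid\theta'(\ell_1)$. By \eqref{eq:test} these three statements say that
\[
c_3=a_2^{n-1}c_2,\qquad c_1=a_3^{n-1}c_3,\qquad c_2\neq a_1^{n-1}c_1.
\]
Substituting the two equations into the inequality gives $c_2\neq\alpha^{n-1}c_2$. Hence $\alpha^{n-1}\neq1$ and $c_2\neq0$. The equations then show that no $c_i$ is zero, so $m_1=m_2=m_3=n$. Finally, the polynomials
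\begin{gather*}
\theta'(\ell_1)=(1-c_1)x_1^n+a_1c_2x_2^n,\\
\theta(\ell_2)=c_2x_2^n-a_2c_3x_3^n,\qquad \theta(\ell_3)=c_3x_3^n-a_3c_1x_1^n
\end{gather*}
are nonzero, and they are divisible by $\ell_1^{k_1}$, $\ell_2^{k_2}$, $\ell_3^{k_3}$ respectively. By \eqref{eq:square}, $k_1=k_2=k_3=1$.

Conversely, let $\m=[n,n,n,1,1,1]$ with $\alpha^{n-1}\neq1$. By \eqref{eq:test}, $D(X_3,\m)$ consists of the derivations $\sum_if_ix_i^n\dd_i$ for which the column $f=(f_1,f_2,f_3)^t$ satisfies
\[
Tf\in\ell_1S\oplus\ell_2S\oplus\ell_3S,\qquad\text{where}\quad
T=\begin{bmatrix}
a_1^{n-1}&-1&0\\
0&a_2^{n-1}&-1\\
-1&0&a_3^{n-1}
\end{bmatrix}.
\]
The matrix $T$ has constant entries and determinant $\alpha^{n-1}-1\neq0$. So $f\mapsto Tf$ identifies $D(X_3,\m)$ with the free module $\ell_1S\oplus\ell_2S\oplus\ell_3S$. Its three generators correspond to columns $f$ of linear forms, and hence to derivations of degree $n+1$.
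\end{proof}

The proof also gives a basis. For $\alpha=-1$ a basis appears in \cite[Proposition~4.6]{DW}.

\begin{prop}
Let $\m=[n,n,n,1,1,1]$, $\beta=\alpha^{n-1}$, and $\epsilon=(-1)^{n-1}$. If $\beta\neq1$, then $D(X_3,\m)$ has the basis
\begin{align*}
\theta_1&=(x-\alpha y)\,(x^n\dd_x+y^n\dd_y+\epsilon z^n\dd_z),\\
\theta_2&=(y+z)\,(x^n\dd_x+\beta y^n\dd_y+\epsilon z^n\dd_z),\\
\theta_3&=(x+z)\,(x^n\dd_x+\beta y^n\dd_y+\beta\epsilon z^n\dd_z).
\end{align*}
\end{prop}

\begin{proof}
With $(a_1,a_2,a_3)=(\alpha,1,1)$, the matrix $T$ sends $(1,1,1)^t$, $(1,\beta,1)^t$, $(1,\beta,\beta)^t$ to $\beta-1$ times the standard basis vectors. Multiply these columns by $\ell_1$, $\ell_2$, $-\ell_3$ respectively, and note that $x_3^n\dd_3=\epsilon z^n\dd_z$.
\end{proof}

\section{Other fields and higher rank}\label{sec:more}

Now let $\kk$ be any field and let $r\geq3$. Choose $a_1,\ldots,a_r\in\kk$ with product $\alpha\neq0,1$, and read subscripts modulo $r$. Let $X_r$ be the arrangement in $\kk^r$ of the hyperplanes $x_i$ and $\ell_i=x_i-a_ix_{i+1}$, and let $\m$ give them the multiplicities $m_i$ and $k_i$. Put $q(n)=1$ in characteristic zero. In characteristic $p$, let $q(n)$ be the largest power of $p$ dividing $n$. The characteristic zero case of the next theorem falls under the classification in \cite{D18}.

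\begin{thm}\label{thm:general}
The multiarrangement $(X_r,\m)$ is free if and only if there is a positive integer $n$ with $\alpha^{n-1}\neq1$ such that $m_i=n$ and $k_i\leq q(n)$ for all $i$. The exponents are then $(n+k_1,\ldots,n+k_r)$.
\end{thm}

\begin{proof}
We check the observations of \S\ref{ss:moduli}. No third hyperplane contains $\ell_1=\ell_r=0$. For $r=3$ this is \eqref{eq:double}. For $r\geq4$, a form $s\ell_1+t\ell_r$ with $st\neq0$ involves both $x_2$ and $x_r$, which no defining form does. Statements \eqref{eq:cong} and \eqref{eq:test} are unchanged. For $q=q(n)$ we have
\[
x_i^n-a_i^nx_{i+1}^n=\bigl(x_i^{n/q}-a_i^{n/q}x_{i+1}^{n/q}\bigr)^q,
\]
and the inner binomial is squarefree. So $\ell_i$ divides the left side exactly $q$ times, and \eqref{eq:square} holds with $\ell_i^{q+1}$ in place of $\ell_i^2$.

Suppose $\m$ is free, with $n=m_1=\min_i m_i$. Split $x_1^n\dd_1=\theta+\theta'$ as in the proof of Theorem~\ref{thm:main}, using $\ell_1$ and $\ell_r$. The constants of $\theta$ satisfy $c_{i+1}=a_i^{n-1}c_i$ for $2\leq i\leq r$, and $c_2\neq a_1^{n-1}c_1=\alpha^{n-1}c_2$. So $\alpha^{n-1}\neq1$, no $c_i$ is zero, and every $m_i$ equals $n$. The nonzero binomials $\theta'(\ell_1),\theta(\ell_2),\ldots,\theta(\ell_r)$ then show that $k_i\leq q$ for all $i$.

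Conversely, if $k_i\leq q$ then \eqref{eq:cong} holds modulo $\ell_i^{k_i}$. The map $f\mapsto(a_i^{n-1}f_i-f_{i+1})_i$ has determinant $\alpha^{n-1}-1\neq0$, so it identifies $D(X_r,\m)$ with $\bigoplus_i\ell_i^{k_i}S$. The generators correspond to derivations of degrees $n+k_i$.
\end{proof}

\begin{remark}
It is suggested in \cite[Remark~4.4]{DW} that Theorem~\ref{thm:main} remains true over finite fields of odd characteristic. By Theorem~\ref{thm:general} its list is correct for $p\nmid n$, but further free multiplicities appear when $p\mid n$ and $\alpha^{n-1}\neq1$. For example, over $\mathbb{F}_3$ with $\alpha=-1$, the multiplicity $[6,6,6,3,3,3]$ on $X_3$ is free with exponents $(9,9,9)$.
\end{remark}

\end{document}
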